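\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}
\newcommand{\ph}{\textup{\textbf{(h)}}}
\newcommand{\peh}{\textup{\textbf{(eh)}}}
\newcommand{\pdef}{\textup{\textbf{(def)}}}
\newcommand{\pzdef}{\textup{\textbf{($\emptyset$-def)}}}

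\title{Elementarily henselian fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anscombe and Jahnke determined, in characteristic zero, how four properties of a field concerning (definable) henselian valuations depend on one another. We prove that an arbitrary field has a $\emptyset$-definable nontrivial henselian valuation exactly if it has a definable one and all elementarily equivalent fields are henselian. We then find all implications between the four properties in characteristic $p$, in every degree of imperfection, provided that the canonical henselian valuation has perfect residue field. Under the same proviso, and in any characteristic, we classify the henselian fields on which no nontrivial henselian valuation is definable.
\end{abstract}
\maketitle

\section{Introduction}

A field is called \emph{henselian} if it carries a nontrivial henselian valuation. Prestel and Ziegler (\cite{PZ78}) discovered that the theory of a field in the language $\Lring$ of rings need not decide whether this is the case: there are non-henselian fields which are \emph{$t$-henselian}, that is, elementarily equivalent to a henselian field. The theory does decide the matter when some nontrivial henselian valuation ring is defined by an $\Lring$-formula without parameters. Jahnke and Koenigsmann (\cite{JK17}) asked whether this is the only way in which a complete theory of fields can force all its models to be henselian.

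To organise such questions, Anscombe and Jahnke (\cite{AJ18}) compared four properties of a field $K$. Here and below, `definable' refers to $\Lring$ and allows parameters.
\begin{itemize}
\item[] \ph\quad $K$ is henselian.
\item[] \peh\quad $K$ is \emph{elementarily henselian}: every $L\equiv K$ is henselian.
\item[] \pdef\quad Some nontrivial henselian valuation ring of $K$ is definable.
\item[] \pzdef\quad Some nontrivial henselian valuation ring of $K$ is $\emptyset$-definable.
\end{itemize}
The arrows in Figure \ref{fig:1} follow from the definitions.

\begin{figure}[H]
$$\xymatrix{
\pzdef\ar@{=>}[d]\ar@{=>}[r] & \peh\ar@{=>}[d] \\
\pdef\ar@{=>}[r] & \ph
}$$
\caption{Implications valid in every field}
\label{fig:1}
\end{figure}

The main result of \cite{AJ18} says which further arrows hold in characteristic zero. Separably closed fields have to be set aside, since $\mathbb{C}$ satisfies \peh{} but not \pdef. The answer then depends on the canonical henselian valuation $v_K$. If $v_K$ has residue characteristic zero, then $\peh\Leftrightarrow\pzdef$. If it has mixed characteristic, then $\ph\Leftrightarrow\peh$ and $\pdef\Leftrightarrow\pzdef$. In both cases nothing else can be added.

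In this paper we go beyond characteristic zero. For a prime $p$ and $e\in\mathbb{N}\cup\{\infty\}$, let
$$\mathcal{P}_{p,e}=\{K\neq K^{\mathrm{sep}}\;|\;\mathrm{char}(K)=p,\ [K:K^{p}]=p^{e},\text{ and }Kv_K\text{ is perfect}\}.$$
Thus $\mathcal{P}_{p,0}$ consists of all perfect fields of characteristic $p$ other than the algebraically closed ones. The terms used in part (C) of our main theorem are recalled in subsection \ref{sub:prelim}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(A)] A field satisfies \pzdef{} if and only if it satisfies both \pdef{} and \peh.
\item[(B)] For every prime $p$ and every $e\in\mathbb{N}\cup\{\infty\}$, the implications valid in $\mathcal{P}_{p,e}$ are exactly the following ones and their composites:
$$\xymatrix{
\pzdef\ar@{=>}[d]\ar@{<=>}[r] & \peh\ar@{=>}[d] \\
\pdef\ar@{=>}[r] & \ph
}$$
\item[(C)] Let $K$ be a henselian field of any characteristic which is not separably closed, and suppose that $Kv_K$ is perfect. Then $K$ fails \pdef{} if and only if
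\begin{enumerate}
\item[(i)] $(K,v_K)$ is separably tame with divisible value group, and
\item[(ii)] $Kv_K$ is of divisible-tame type and is not separably closed.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (A) has no hypothesis on the field. It contains the mixed characteristic equivalence $\pdef\Leftrightarrow\pzdef$ of \cite{AJ18}, and it reduces the question of Jahnke and Koenigsmann to whether \peh{} implies \pdef.

The closest earlier result to part (C) is the Main Theorem of Ketelsen, Ramello and Szewczyk (\cite{KRS24}), which extends the residue characteristic zero case from \cite{JK17}. They characterise \pdef{} under the assumptions that $K$ itself is perfect and, in mixed characteristic, that Frobenius is surjective on $\OO_{v_K}/p$. These assumptions imply that $Kv_K$ is perfect, and part (C) retains only this consequence. The shape of our criterion follows that of Alecci, Hadeg, Jahnke, Ketelsen and Negrini for perfectoid fields (\cite{AHJKN26}). Both papers obtain definable valuations from \emph{independent} defect. We show that any separable defect, over any henselian valued field, yields \pdef{} (Corollary \ref{cor:nodef}). For perfect fields, the implication $\peh\Rightarrow\pzdef$ could also be extracted from \cite{KRS24} by the method of \cite{AJ18}. Our proof in that case needs no Ax--Kochen/Ershov principle.

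One would like to drop the assumption on $Kv_K$ from part (B) altogether. We do not achieve this. The only arrow then in doubt is $\peh\Rightarrow\pzdef$ (equivalently, $\peh\Rightarrow\pdef$), and Proposition \ref{prp:imperfect} restricts what a counterexample could look like.

The sections are arranged as follows. In section \ref{sec:canonical} we translate \peh{} into the existence of a $\emptyset$-definable set of elements of positive value, and we show how definable sets give rise to definable valuations. Part (A) is proved in section \ref{sec:arbitrary} and part (C) in section \ref{sec:tame}. Section \ref{sec:positive} contains the proof of part (B) and the discussion of imperfect residue fields.

\subsection{Preliminaries and known results}\label{sub:prelim}

Our reference for valuation theory is \cite{EP05}. We write $\OO_v$, $\mm_v$, $Kv$ and $vK$ for the valuation ring, maximal ideal, residue field and value group of $(K,v)$. The language $\Lval$ is $\Lring$ with a predicate for $\OO_v$. A valuation $w$ is a \emph{coarsening} of $v$ if $\OO_v\subseteq\OO_w$, and then $\overline{v}$ denotes the valuation induced by $v$ on $Kw$. The rings between $\OO_v$ and $K$ form a chain of valuation rings, and $v$ is henselian if and only if both $w$ and $\overline{v}$ are (\cite[Corollary 4.1.4]{EP05}).

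Let $H_2(K)$ be the set of henselian valuations on $K$ with separably closed residue field. If $H_2(K)\neq\emptyset$, then $v_K$ is its coarsest member. Otherwise $v_K$ is the finest henselian valuation on $K$, and $Kv_K$ is neither henselian nor separably closed. In both cases, all henselian valuations outside $H_2(K)$ are coarsenings of $v_K$ (\cite[\S4.4]{EP05}). Separably closed fields are stable, so they fail \pdef.

\begin{fact}[{\cite[Theorem 3.10]{JK15}, \cite[Theorem A]{JK17}}]\label{fact:JK}
If $K$ is not separably closed and $H_2(K)\neq\emptyset$, then $K$ satisfies \pzdef.
\end{fact}

A henselian $(K,v)$ is \emph{(separably) defectless} if $[L:K]=(vL:vK)[Lv:Kv]$ for all finite (separable) extensions $L/K$. Let $p$ be the characteristic exponent of $Kv$. Then $(K,v)$ is \emph{tame} if it is henselian and defectless, $vK$ is $p$-divisible and $Kv$ is perfect. Replacing `defectless' by `separably defectless' gives the notion of a \emph{separably tame} valued field, which we use only for nontrivial $v$. As in \cite{AJ18}, a field is of \emph{divisible-tame type} if some elementarily equivalent field has a nontrivial tame valuation with divisible value group.

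\begin{fact}[{\cite[Theorem 1.4 and Sections 3 and 7]{Kuh16}}]\label{fact:tame}
\begin{enumerate}
\item Tameness and separable tameness are preserved under $\Lval$-elementary equivalence. Tame fields are perfect. If $F$ is perfect of characteristic $p$ and $G$ is $p$-divisible, then the Hahn series field $F((G))$ is tame.
\item A nontrivially valued field is separably tame if and only if its perfect hull is tame.
\item Let $(L,v)$ be tame, let $K$ be relatively algebraically closed in $L$, and let $Lv/Kv$ be algebraic. Then $(K,v)$ is tame, $Kv=Lv$, and $vL/vK$ is torsion-free.
\item An extension $(K,v)\subseteq(L,v)$ of tame fields with $Kv\preceq Lv$ and $vK\preceq vL$ is elementary.
\end{enumerate}
\end{fact}

The \emph{imperfection degree} of a field $K$ of characteristic $p$ is the $e\in\mathbb{N}\cup\{\infty\}$ with $[K:K^p]=p^e$. The next principle is \cite[Theorem 1.4]{Kuh16} for $e=0$, \cite[Theorem 1.2]{KP16} for finite $e$, and \cite[Theorem 1.5]{Ans25} in general.

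\begin{fact}\label{fact:AKE}
Let $(K,v)$ and $(L,w)$ be separably tame, of characteristic $p>0$, and of the same imperfection degree. If $Kv\equiv Lw$ and $vK\equiv wL$, then $(K,v)\equiv(L,w)$.
\end{fact}

\section{The canonical henselian valuation}\label{sec:canonical}

For a field $K$, let $\mm(K)$ be the union of the maximal ideals of all henselian valuations on $K$. If $H_2(K)=\emptyset$, then $\mm(K)=\mm_{v_K}$. This set need not be definable, but it is always defined by a partial type.

\begin{lemma}\label{lem:type}
There is a set $\Sigma(y)$ of parameter-free $\Lring$-formulas whose set of realisations in any field $K$ is $\mm(K)\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $T(y)$ be a set of $\Lval$-formulas saying that the structure is a henselian valued field and that $y$ is a nonzero element of the maximal ideal. Let $\Sigma(y)$ be the set of $\Lring$-consequences of $T(y)$. Every element of $\mm(K)\setminus\{0\}$ realises $\Sigma$.

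Conversely, let $a\in K$ realise $\Sigma$. If $T(a)$ were inconsistent with the elementary diagram of $K$, there would be a formula $\theta(a,\mathbf{b})$ true in $K$ such that $\neg\exists\mathbf{z}\,\theta(y,\mathbf{z})$ belongs to $\Sigma$, which is absurd. So $a\neq0$, and some $K^*\succeq K$ has a henselian valuation $w$ with $w(a)>0$. As $K$ is relatively algebraically closed in $K^*$, the restriction of $w$ to $K$ is henselian.
\end{proof}

The Omitting Types Theorem was applied in \cite{AJ18} to the parameters of definable valuations. We apply it to $\Sigma$ instead.

\begin{proposition}\label{prp:eh}
A field $K$ satisfies \peh{} if and only if $\mm(K)\setminus\{0\}$ has a nonempty $\emptyset$-definable subset.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:type}, \peh{} says that no model of $\mathrm{Th}(K)$ omits $\Sigma$. In that case the Omitting Types Theorem (\cite[\S4.1]{TZ12}) gives a formula $\psi(y)$ such that
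$$K\models\exists y\,\psi(y)\qquad\text{and}\qquad K\models\forall y\,(\psi(y)\rightarrow\sigma(y))\quad\text{for all }\sigma\in\Sigma.$$
Conversely, if such a $\psi$ exists, then these sentences hold in every $L\equiv K$, and so $L$ realises $\Sigma$. The displayed conditions say precisely that $\emptyset\neq\psi(K)\subseteq\mm(K)\setminus\{0\}$.
\end{proof}

To produce definable valuations we need a well-known definable set, which comes from \cite[\S7]{PZ78}; see also \cite{Feh15}.

\begin{lemma}\label{lem:U}
If $(K,v)$ is henselian and $Kv$ is not separably closed, then there is a definable set $U$ with $\mm_v\subseteq U\subseteq\OO_v$.
\end{lemma}
\begin{proof}
Choose a monic $f\in\OO_v[T]$ whose reduction is separable and irreducible of degree at least $2$, and $a\in\OO_v$ such that $f'(a)$ is a unit. Such an $a$ exists for any $f$ if $Kv$ is infinite, and for quadratic $f$ if $Kv$ is finite. Put
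$$U:=\{f(x)^{-1}-f(a)^{-1}\;|\;x\in K\}.$$
Since the reduction of $f$ has no root, $v(f(x))\leq0$ for all $x\in K$, and so $U\subseteq\OO_v$. For $z\in\mm_v$, the residue of $a$ is a simple root of the reduction of $f(T)-(f(a)^{-1}+z)^{-1}$. Hensel's Lemma gives $z\in U$.
\end{proof}

Sets whose values are exactly those above a convex subgroup are used to define valuations in \cite[Section 4]{KRS24}. Coarsenings attached to extensions of prime degree are defined in expansions of $\Lval$ in \cite{Kuh25}. The point of the next proposition is that it works in $\Lring$ and for arbitrary cuts.

\begin{proposition}\label{prp:cut}
Let $(K,v)$ be henselian with $Kv$ not separably closed. Some nontrivial coarsening of $v$ is definable if either
\begin{enumerate}
\item there is a definable $\OO_v$-submodule $I$ of $K$ with $\{0\}\neq I\neq K$, or
\item there is a nonempty definable $X\subseteq K^\times$ such that $v(X)$ is bounded below and has no least element.
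\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), $\{r\in K\;|\;rI\subseteq I\}$ is a definable ring containing $\OO_v$. It is not $K$, because $I$ is not a $K$-subspace of $K$.

In case (2), let $I:=\bigcup_{x\in X}x\OO_v$. This is the union of a chain of nonzero $\OO_v$-modules. It is not $K$, because $v$ is nontrivial and $v(X)$ is bounded below. Take $U$ from Lemma \ref{lem:U}. For each $x\in X$ there is $x'\in X$ with $v(x')<v(x)$, and then
$$x\OO_v\subseteq x'\mm_v\subseteq x'U\subseteq x'\OO_v.$$
Hence $I=\{xu\;|\;x\in X,\ u\in U\}$ is definable, and (1) applies.
\end{proof}

The assertion on value groups in the following corollary is known from \cite{JK17}, and the formula that we use for it is familiar from \cite{Hon14}. The assertion on defect is proved in \cite[Corollary 4.14]{KRS24} for perfect fields of characteristic $p$, and in mixed characteristic when Frobenius is surjective on $\OO_v/p$.

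\begin{corollary}\label{cor:nodef}
Suppose that $K$ is not separably closed and fails \pdef. Then $H_2(K)=\emptyset$, and every henselian valuation $v$ on $K$ is separably defectless and has divisible value group.
\end{corollary}
\begin{proof}
We have $H_2(K)=\emptyset$ by Fact \ref{fact:JK}. In particular $Kv$ is not separably closed.

Suppose that $v(a)\notin q\cdot vK$ for some prime $q$ and $a\in K^\times$, and let
$$I:=\{x\in K\;|\;\exists y\ y^q-y^{q-1}=ax^q\}.$$
If $v(ax^q)>0$, then $x\in I$ by Hensel's Lemma. Otherwise $v(ax^q)<0$. A witness $y$ would then have negative value and satisfy $qv(y)=v(a)+qv(x)$, which is impossible. So $I=\{x\;|\;v(ax^q)>0\}$, and Proposition \ref{prp:cut}(1) gives \pdef, a contradiction.

Now suppose that $(K,v)$ is not separably defectless. Then $p:=\mathrm{char}(Kv)>0$, and as defect is multiplicative, some finite Galois extension $N/K$ has defect. The ramification field of $N/K$ is a defectless extension of $K$, and $N$ is reached from it by a tower of Galois extensions of degree $p$ (\cite[\S5.3]{EP05}). One step $L(\alpha)/L$ of this tower has defect, and is therefore immediate. Note that $Lv$ is not separably closed: otherwise the absolute Galois group of $Kv$ would be finite and nontrivial, which by the Artin--Schreier Theorem cannot happen in characteristic $p$.

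Let $g$ be the minimal polynomial of $\alpha$ over $L$, and let $\alpha'\neq\alpha$ be another root of $g$. Conjugate elements have the same value, so for $c\in L$ we have
$$v(g(c))=p\cdot v(\alpha-c)\leq p\cdot v(\alpha-\alpha').$$
Since $L(\alpha)/L$ is immediate, for each $c\in L$ there is $b\in L$ with $v(\alpha-c-b)>v(\alpha-c)$. Thus Proposition \ref{prp:cut}(2) applies to $(L,v)$ and $X=\{g(c)^{-1}\;|\;c\in L\}$. It yields a nontrivial coarsening $w$ of $v$ which is definable in $L$. After choosing a basis of $L$ over $K$, we see that $\OO_w\cap K$ is definable in $K$. This ring contains $\OO_v$, and it is not $K$ because $L/K$ is algebraic. Again $K$ satisfies \pdef, a contradiction.
\end{proof}

\section{Fields of arbitrary characteristic}\label{sec:arbitrary}

The goal of this section is part (A) of Theorem \ref{thm:main}. Henselianity of the members of a definable family of valuation rings is not given by a single formula. However, one instance of Hensel's Lemma is enough to make them comparable with $v_K$.

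\begin{definition}
Let $d\geq2$. A valuation $w$ on $K$ has property $(\mathrm{R}_d)$ if every monic polynomial over $\OO_w$ with reduction $T^{d-1}(T-1)$ has a root in $K$. For an $\Lring$-formula $\phi(x;\mathbf{y})$, let $\mathcal{F}_{\phi,d}(K)$ be the family of those sets $\phi(K;\mathbf{b})$ which are nontrivial valuation rings with property $(\mathrm{R}_d)$.
\end{definition}

Henselian valuations have $(\mathrm{R}_d)$ for every $d$. The condition $\phi(K;\mathbf{b})\in\mathcal{F}_{\phi,d}(K)$ is expressed by a parameter-free formula in $\mathbf{b}$ which does not depend on $K$.

\begin{lemma}\label{lem:comparable}
Let $v$ and $w$ be valuations on $K$. Suppose that some monic $f\in Kv[T]$ of degree $d\geq 2$ has no root in $Kv$, and that $w$ has $(\mathrm{R}_d)$. Then $v$ and $w$ are comparable.
\end{lemma}
\begin{proof}
If not, weak approximation (\cite[Theorem 3.2.7]{EP05}) gives a monic polynomial over $\OO_v\cap\OO_w$ which reduces to $f$ modulo $\mm_v$ and to $T^{d-1}(T-1)$ modulo $\mm_w$. It has a root in $K$. This root lies in $\OO_v$, and its residue is a root of $f$.
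\end{proof}

\subsection{`Definable' and `elementarily henselian' imply `$\emptyset$-definable'}

\begin{proof}[Proof of part (A) of Theorem \ref{thm:main}]
One direction is in Figure \ref{fig:1}. For the other, let $K$ satisfy \peh, and let $\phi(K;\mathbf{b})$ be a nontrivial henselian valuation ring. Then $K$ is not separably closed, so by Fact \ref{fact:JK} we may assume that $H_2(K)=\emptyset$. Write $v=v_K$. By Proposition \ref{prp:eh}, there is a nonempty $\emptyset$-definable set $X\subseteq\mm_v\setminus\{0\}$.

Choose $d\geq2$ such that $Kv$ has a monic polynomial of degree $d$ without a root, and let $\mathcal{F}=\mathcal{F}_{\phi,d}(K)$. By Lemma \ref{lem:comparable}, all members of $\mathcal{F}$ are comparable with $\OO_v$. At least one of them, namely $\phi(K;\mathbf{b})$, contains $\OO_v$. Consider
$$\mathcal{F}':=\{\OO\in\mathcal{F}\;|\;x^{-1}\in\OO\text{ for some }x\in X\}.$$

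\textbf{Case 1}: $\mathcal{F}'\neq\emptyset$. No member of $\mathcal{F}'$ is contained in $\OO_v$, so each contains $\OO_v$. Hence $\bigcap\mathcal{F}'$ is a $\emptyset$-definable proper subring of $K$ containing $\OO_v$.

\textbf{Case 2}: $\mathcal{F}'=\emptyset$. The $\emptyset$-definable set $\bigcup\mathcal{F}$ equals the union of those members of $\mathcal{F}$ which contain $\OO_v$. These form a nonempty chain, so $\bigcup\mathcal{F}$ is a ring containing $\OO_v$. It is not $K$, since it omits $x^{-1}$ for $x\in X$.

In either case we have found a $\emptyset$-definable nontrivial coarsening of $v$.
\end{proof}

If $v_K$ has mixed characteristic $(0,p)$, one may take $X=\{p\}$. The unions and intersections above then resemble those used for that case in \cite{AJ18}.

\subsection{`Definable' transfers between henselian fields}

Property \pdef{} is not preserved under elementary equivalence (\cite[Example 6.3]{JK17}). It turns out that it can only be lost together with \ph.

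\begin{proposition}\label{prp:transfer}
If $K$ is henselian and some $L\equiv K$ satisfies \pdef, then $K$ satisfies \pdef.
\end{proposition}
\begin{proof}
Neither field is separably closed, and \pzdef{} passes from one to the other. By Fact \ref{fact:JK} we may therefore assume that $H_2(K)$ and $H_2(L)$ are empty. Let $v=v_K$, which is nontrivial, and let $\OO_w=\phi(L;\mathbf{b})$ be a nontrivial henselian valuation ring of $L$. By taking powers of irreducible polynomials, we find $d\geq2$ such that each of $Kv$ and $Lw$ has a monic polynomial of degree $d$ without a root.

By Lemma \ref{lem:comparable}, the members of $\mathcal{F}_{\phi,d}(L)$ are comparable with $\OO_w$, which is one of them. As in Case 2 above, $\bigcup\mathcal{F}_{\phi,d}(L)$ is a ring containing $\OO_w$. So it is a henselian valuation ring, possibly trivial. It is $\emptyset$-definable, and hence $\bigcup\mathcal{F}_{\phi,d}(K)$ is a henselian valuation ring of $K$.

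If some member of $\mathcal{F}_{\phi,d}(K)$ contains $\OO_v$, then that member witnesses \pdef. Otherwise all members lie in $\OO_v$, by Lemma \ref{lem:comparable}. Then their union is nontrivial, and it witnesses \pdef.
\end{proof}

\begin{corollary}\label{cor:refine}
Suppose that $K$ is henselian, is not separably closed, and fails \pdef. Then there is $(K^*,v^*)\succeq(K,v_K)$ such that $K^*$ fails \pdef{} and $v^*$ is a proper coarsening of $v_{K^*}$.
\end{corollary}
\begin{proof}
As $H_2(K)=\emptyset$, the partial type $\Sigma$ of Lemma \ref{lem:type} defines $\mm_{v_K}\setminus\{0\}$ in $K$. This set is not definable, so each finite part of $\Sigma$ is satisfied by an element outside $\mm_{v_K}$. By compactness there are $(K^*,v^*)\succeq(K,v_K)$ and $a\in\mm(K^*)\setminus\mm_{v^*}$. By Proposition \ref{prp:transfer}, $K^*$ fails \pdef, and so $H_2(K^*)=\emptyset$. Hence $v^*$ is a coarsening of $v_{K^*}$, and $a$ shows that it is a proper one.
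\end{proof}

\section{Fields of divisible-tame type}\label{sec:tame}

In this section we prove part (C) of Theorem \ref{thm:main}. We begin with three routine consequences of the theory of tame fields.

\begin{lemma}\label{lem:compose}
Let $w$ be a nontrivial coarsening of a valuation $v$ on $K$. Suppose that $vK$ is $p$-divisible, where $p$ is the characteristic exponent of $Kv$. Then $(K,v)$ is separably tame if and only if $(K,w)$ is separably tame and $(Kw,\overline{v})$ is tame.
\end{lemma}
\begin{proof}
The valuation $v$ is henselian and defectless if and only if both $w$ and $\overline{v}$ are (\cite[Lemma 2.9]{AJ24}). All three value groups are $p$-divisible, and $Kw$ is perfect if $\overline{v}$ is tame. This proves the lemma for perfect $K$. The general case follows by applying Fact \ref{fact:tame}(2) to $v$ and to $w$. Note here that once $(K,w)$ is known to be separably tame, $Kw$ is perfect, and so it does not change on passing to the perfect hull of $K$.
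\end{proof}

\begin{lemma}\label{lem:exist}
Let $F$ be a countable perfect field of characteristic $p>0$, let $G$ be a nontrivial countable $p$-divisible ordered abelian group, and let $e\in\mathbb{N}\cup\{\infty\}$. There is a separably tame field of characteristic $p$ and imperfection degree $e$ with residue field $F$ and value group $G$.
\end{lemma}
\begin{proof}
The subfield $E=F(t^g:g\in G)$ of $F((G))$ is perfect and countable, whereas $F((G))$ is uncountable. Choose a countable set $B\subseteq F((G))$ of size $e$ which is algebraically independent over $E$. Let $K$ be the relative separable algebraic closure of $E(B)$ in $F((G))$. Then $B$ is a $p$-basis of $K$, and $K$ has residue field $F$ and value group $G$. The perfect hull of $K$ is relatively algebraically closed in $F((G))$. So $K$ is separably tame, by parts (3) and (2) of Fact \ref{fact:tame}.
\end{proof}

For tame fields, the next lemma is deduced in \cite{JK17} and \cite{KRS24} from stable embeddedness of the value group.

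\begin{lemma}\label{lem:rankone}
If $(K,v)$ is separably tame with divisible value group, then no proper nontrivial coarsening of $v$ is definable.
\end{lemma}
\begin{proof}
The conclusion is expressed by a set of $\Lval$-sentences, one for each candidate formula, and it holds whenever the value group is $\QQ$. So it is enough to find a valued field with value group $\QQ$ which is elementarily equivalent to $(K,v)$.

If $\mathrm{char}(K)>0$, take a countable $F\equiv Kv$ and apply Lemma \ref{lem:exist} and Fact \ref{fact:AKE}.

If $\mathrm{char}(K)=0$, then $(K,v)$ is tame. Let $s=p$ if $\mathrm{char}(Kv)=p>0$, and let $s$ be any nonzero element of $\mm_v$ otherwise. Let $B\subseteq\OO_v$ lift a transcendence basis of $Kv$ over its prime field. Then $\QQ(s,B)$ has value group $\mathbb{Z}v(s)$. By Fact \ref{fact:tame}(3), its relative algebraic closure in $K$ is tame, with residue field $Kv$ and value group $\QQ v(s)$. By Fact \ref{fact:tame}(4), this is an elementary substructure of $(K,v)$.
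\end{proof}

\begin{proof}[Proof of part (C) of Theorem \ref{thm:main}]
Write $v=v_K$ and $k=Kv$.

Suppose that $K$ fails \pdef. Since $k$ is perfect, Corollary \ref{cor:nodef} gives (i) and shows that $k$ is neither separably closed nor henselian. Take $(K^*,v^*)$ as in Corollary \ref{cor:refine}, and put $w=v_{K^*}$. Then $w$ induces a nontrivial henselian valuation $\overline{w}$ on the perfect field $K^*v^*\succeq k$. The restriction of $\overline{w}$ to $k$ is henselian, hence trivial. So $\overline{w}$ is equicharacteristic, and therefore $K^*w$ is perfect. By Corollary \ref{cor:nodef} for $K^*$, it follows that $w$ is separably tame with divisible value group. By Lemma \ref{lem:compose}, $\overline{w}$ is tame. Its value group is a convex subgroup of $wK^*$ and so is divisible. This proves (ii).

Conversely, assume (i) and (ii). We argue as in \cite{JK17} and \cite{KRS24}. Suppose that $u$ is a definable nontrivial henselian valuation on $K$. As $k$ is not separably closed, $u$ is a coarsening of $v$. By (ii) and the Keisler--Shelah Theorem, there is an ultrapower $(K^*,v^*)$ of $(K,v)$ whose residue field has a nontrivial tame valuation with divisible value group. Composing this with $v^*$ gives a valuation $w$ on $K^*$ with divisible value group, and $w$ is separably tame by Lemma \ref{lem:compose}. The formula for $u$ defines in $K^*$ a nontrivial coarsening of $v^*$, which is a proper coarsening of $w$. This contradicts Lemma \ref{lem:rankone}.
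\end{proof}

\section{Fields of positive characteristic}\label{sec:positive}

Fix a prime $p$. For part (B) of Theorem \ref{thm:main} we need one implication and two families of examples.

\subsection{`Elementarily henselian' implies `$\emptyset$-definable'}

\begin{theorem}\label{thm:eh}
Let $K$ be a field of characteristic $p$ which is not separably closed, and suppose that $Kv_K$ is perfect. If $K$ satisfies \peh, then it satisfies \pzdef.
\end{theorem}
\begin{proof}
By part (A) of Theorem \ref{thm:main}, it suffices to prove \pdef. Suppose that \pdef{} fails, and write $v=v_K$ and $k=Kv$. Then $H_2(K)=\emptyset$, so Proposition \ref{prp:eh} gives a parameter-free formula $\psi$ such that $X:=\psi(K)$ is a nonempty subset of $\mm_v\setminus\{0\}$.

For perfect $K$ there is a quick contradiction. Frobenius is an automorphism of $K$, so $X$ is closed under taking $p$-th roots. Thus $v(X)$ is a set of positive elements with no least member, and Proposition \ref{prp:cut}(2) gives \pdef.

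In general, part (C) of Theorem \ref{thm:main} shows that $(K,v)$ is separably tame with divisible value group, and that some $L\equiv k$ has a nontrivial tame valuation $u$ with divisible value group. As in \cite{AJ18}, this implies $k((\QQ))\equiv k$. Indeed, composing the power series valuation with $u$ makes $L((\QQ))$ a tame field with residue field $Lu$ and divisible value group, so Fact \ref{fact:AKE} yields
$$k((\QQ))\equiv L((\QQ))\equiv L\equiv k.$$

Choose $(K^*,v^*)\succeq(K,v)$ such that $vK$ is bounded in $v^*K^*$. Let $w$ be the coarsening of $v^*$ belonging to the convex hull of $vK$. Then $w$ is trivial on $K$, while $w$ and $\overline{v^*}$ both have nontrivial divisible value groups. By Lemma \ref{lem:compose}, $w$ is separably tame and $\overline{v^*}$ is tame. Fact \ref{fact:AKE} gives first $K^*w\equiv k((\QQ))\equiv k$, and then $(K^*,w)\equiv(K,v)$. Consequently $\psi(K^*)\subseteq\mm_w$. But $\psi(K^*)$ contains $X$, which consists of units of $\OO_w$.
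\end{proof}

\subsection{Self-similarity}

For perfect fields, the examples that we need are essentially known: non-henselian fields of divisible-tame type are built in \cite{AJ18}, and the need for parameters is shown in \cite[Proposition 6.14]{KRS24}. We give one construction which produces both kinds of example in every imperfection degree. The idea of stacking valuations that are closer and closer to being henselian is due to Prestel and Ziegler (\cite{PZ78}), and was developed in \cite{FJ15} and \cite{AJ18}.

Let $A$ be either $\QQ$ or $\mathbb{Z}[1/p]$, and let
$$G:=\bigoplus_{i\in\QQ}A,$$
where the sign of an element is that of its nonzero entry of largest index. Any countable dense order without endpoints, used as the index set, gives an isomorphic ordered group. Hence $G$ is isomorphic to the similarly ordered sums $G\oplus G$ and $\bigoplus_{n\in\mathbb{N}}G$. For irrational $r$, it is also isomorphic to the convex subgroup $G_r:=\bigoplus_{i<r}A$ and to $G/G_r$.

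\begin{proposition}\label{prp:selfsimilar}
There is a countable perfect field $k$ of characteristic $p$, neither henselian nor separably closed, such that $k\equiv k((G))$.
\end{proposition}
\begin{proof}
Let $k_0=\mathbb{F}_p$. Given a countable perfect field $k_n$, consider the perfect subfield $E_n=k_n(t_n^g:g\in G)$ of $k_n((G))$. Let $k_{n+1}$ be the union of all subfields of $k_n((G))$ which are reached from $E_n$ by a finite (possibly empty) tower of extensions of degree at most $n$. This is a countable perfect field. It contains every element of $k_n((G))$ which has degree at most $n$ over it. The power series valuation restricts to a valuation $v_n$ on $k_{n+1}$ with residue field $k_n$ and value group $G$.

Let $k=\bigcup_nk_n$. For $m>n$, composing the places of $v_{m-1},\ldots,v_n$ gives a valuation on $k_m$ with residue field $k_n$. These valuations are compatible as $m$ grows, so they define a valuation $w_n$ on $k$. It is trivial on $k_n$ and has residue field $k_n$. The monomials in $t_n,t_{n+1},\ldots$ identify its value group with $\bigoplus_{m\geq n}G\cong G$. The rings $\OO_{w_n}$ form an increasing chain with union $k$, and $w_n$ induces $v_n$ on $kw_{n+1}=k_{n+1}$.

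Say that a perfect valued field $(E,u)$ of characteristic $p$ has property $(\mathrm{T}_d)$ if, for every extension $E'/E$ of degree at most $d$, there is a prolongation $u'$ of $u$ with $[E':E]=(u'E':uE)[E'u':Eu]$. By the fundamental inequality, such a $u'$ is the only prolongation, so it equals $[E':E]^{-1}\,u\circ N_{E'/E}$. Therefore $(\mathrm{T}_d)$ is expressed by an $\Lval$-sentence: one quantifies over minimal polynomials, states that this formula gives a valuation, and asks for enough elements with distinct values modulo $uE$ and enough units with linearly independent residues. Moreover, $(E,u)$ is tame if and only if it has $(\mathrm{T}_d)$ for all $d$.

\begin{claim}\label{claim:T}
For each $d$, the valued field $(k,w_n)$ has $(\mathrm{T}_d)$ for all large $n$.
\end{claim}
\begin{proof}[Proof of claim]
Any nonprincipal ultraproduct of the $(k_{m+1},v_m)$ is relatively algebraically closed in the corresponding ultraproduct of the tame fields $k_m((G))$, and has the same residue field. So it is tame, by Fact \ref{fact:tame}(3). Hence there is $n_0$ such that $(k_{m+1},v_m)$ has $(\mathrm{T}_d)$ for all $m\geq n_0$.

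Let $n\geq n_0$, and let $k'=k(\alpha)$ have degree at most $d$ over $k$. Choose $m>n$ such that $k_m$ contains the coefficients of the minimal polynomial of $\alpha$, and prolong $w_m$ to $k'$. The residue of $\alpha$ is a root of the same polynomial, so the residue field has degree $[k':k]$ over $k_m$. Use $(\mathrm{T}_d)$ to prolong $v_{m-1}$ to this residue field, then to prolong $v_{m-2}$ to the next residue field, and so on down to $v_n$. All degrees involved are at most $d$. Ramification indices multiply under composition, so the composite is a prolongation of $w_n$ as required.
\end{proof}

By the claim, a nonprincipal ultraproduct of the $(k,w_n)$ is tame. Its underlying field is an ultrapower of $k$, and its value group is an ultrapower of $G$. Let $l$ be its residue field. Fact \ref{fact:AKE} gives $k\equiv l((G))$, and then
$$k((G))\equiv l((G))((G))\cong l((G\oplus G))\cong l((G))\equiv k.$$

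\begin{claim}\label{claim:nonh}
No $v_n$ is henselian.
\end{claim}
\begin{proof}[Proof of claim]
Take a prime $q>n$ and a positive $g\in G$, and let $f=T^{q-1}(T-1)-t_n^g$. Any finite subset of $E_n$ lies in a rational function field $k_n(x_1,\ldots,x_j)\subseteq E_n$ with $t_n^g=x_1^N$ for some $N\geq1$. The polynomial $x_1^N-T^{q-1}(T-1)$ is irreducible in $k_n[T,x_1]$, by Eisenstein's criterion at $T-1$. So $f$ is irreducible over $E_n$. The degree over $E_n$ of an element of $k_{n+1}$ has no prime factor greater than $n$. Thus $f$ has no root in $k_{n+1}$, although its reduction has a simple root.
\end{proof}

Each $k_n$ is relatively algebraically closed in $k_{n+1}$, so a monic irreducible quadratic over $\mathbb{F}_p$ has no root in $k$. In particular, $k$ is not separably closed. Suppose that $u$ is a nontrivial henselian valuation on $k$. By Hensel's Lemma, this quadratic has no root in $ku$ either. For large $n$, the valuation $w_n$ has $(\mathrm{T}_2)$ by Claim \ref{claim:T}. It then has $(\mathrm{R}_2)$, since the two roots of an irreducible quadratic must have the same value. By Lemma \ref{lem:comparable}, $w_n$ is comparable with $u$ for large $n$. As $\bigcup_n\OO_{w_n}=k\neq\OO_u$, some $w_n$ is a coarsening of $u$. Then $w_n$ is henselian, and so is $v_n$. This contradicts Claim \ref{claim:nonh}.
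\end{proof}

\begin{example}\label{ex:main}
Let $e\in\mathbb{N}\cup\{\infty\}$, and let $k$ be as in Proposition \ref{prp:selfsimilar}. By Lemma \ref{lem:exist}, there is a separably tame field $(K,v)$ of characteristic $p$ and imperfection degree $e$ with $Kv=k$ and $vK=G$. Since $k$ is neither separably closed nor henselian, $v=v_K$ and $H_2(K)=\emptyset$. So $K$ is a henselian member of $\mathcal{P}_{p,e}$.

For irrational $r$, let $u_r$ be the coarsening of $v$ belonging to $G_r$. By Lemma \ref{lem:compose} and Fact \ref{fact:AKE}, we have $Ku_r\equiv k((G))\equiv k$, and therefore $(K,u_r)\equiv(K,v)$. So every $\emptyset$-definable subset of $\mm_v$ lies in $\bigcap_r\mm_{u_r}=\{0\}$. By Proposition \ref{prp:eh}, $K$ fails \peh. Furthermore:
\begin{enumerate}
\item If $A=\mathbb{Z}[1/p]$, then $vK$ is not divisible, and $K$ satisfies \pdef{} by Corollary \ref{cor:nodef}.
\item If $A=\QQ$, then $vK$ is divisible and $k\equiv k((G))$ is of divisible-tame type. So $K$ fails \pdef, by part (C) of Theorem \ref{thm:main}.
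\end{enumerate}
\end{example}

In (2) with $e>0$, the perfect hull is a proper immediate extension of $K$. Hence `separably defectless' cannot be strengthened to `defectless' in Corollary \ref{cor:nodef}. For the same reason the criterion of \cite{KRS24}, in which any defect implies \pdef, does not hold verbatim for imperfect fields.

\subsection{The full picture for perfect residue fields}

\begin{proof}[Proof of part (B) of Theorem \ref{thm:main}]
By Figure \ref{fig:1} and Theorem \ref{thm:eh}, we have
$$\pzdef\iff\peh\implies\pdef\implies\ph$$
in $\mathcal{P}_{p,e}$. Example \ref{ex:main}(1) shows that \pdef{} does not imply \peh{} in this class, and Example \ref{ex:main}(2) shows that \ph{} does not imply \pdef. So no arrow can be added.
\end{proof}

\subsection{Imperfect residue fields}

Example \ref{ex:main} rules out the same arrows in the class of all non-separably closed fields of characteristic $p$. For that class, just one question remains.

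\begin{question}\label{q:open}
Let $K$ be a field of characteristic $p$ which is not separably closed and for which $Kv_K$ is imperfect. Does \peh{} imply \pzdef{} for $K$?
\end{question}

We leave this open. The answer is positive for every $K$ which violates one of the following three conditions.

\begin{proposition}\label{prp:imperfect}
Let $K$ be a field of characteristic $p$ which is not separably closed, and suppose that $K$ satisfies \peh{} but not \pzdef. Then:
\begin{enumerate}
\item every henselian valuation on every $L\equiv K$ is separably defectless, with divisible value group and imperfect residue field;
\item $Kv_K$ is $t$-henselian but not henselian; and
\item some positive element of $v_KK$ is definable without parameters in the valued field $(K,v_K)$.
\end{enumerate}
In particular, $(K,v_K)$ is not elementarily equivalent to any Hahn series field with its power series valuation.
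\end{proposition}
\begin{proof}
Every $L\equiv K$ satisfies \peh{} but not \pzdef, and so fails \pdef{} by part (A) of Theorem \ref{thm:main}. Thus Corollary \ref{cor:nodef} applies to $L$. By Theorem \ref{thm:eh}, $Lv_L$ is imperfect. For any henselian $w$ on $L$, the field $Lv_L$ is a residue field of $Lw$, so $Lw$ is imperfect too. This proves (1).

The field $Kv_K$ is not henselian because $H_2(K)=\emptyset$, and it is $t$-henselian by Corollary \ref{cor:refine}. This proves (2).

Proposition \ref{prp:eh} gives a nonempty $\emptyset$-definable $X\subseteq\mm_{v_K}\setminus\{0\}$. By Proposition \ref{prp:cut}(2), $v_K(X)$ has a least element, and this proves (3).

Finally, a Hahn series field with divisible value group has an automorphism $\sum c_gt^g\mapsto\sum c_gt^{2g}$. It preserves the valuation ring and fixes no positive value. So such a field cannot be elementarily equivalent to $(K,v_K)$.
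\end{proof}

A negative answer to Question \ref{q:open} would thus exhibit a failure of the Ax--Kochen/Ershov principle for an equicharacteristic, separably defectless henselian field with divisible value group. We know of no analogue of Fact \ref{fact:AKE} for imperfect residue fields which would exclude this.

\end{document}
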